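\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\U}{\vec{U}}
\newcommand{\V}{\vec{V}}
\newcommand{\W}{\vec{W}}
\newcommand{\om}{\vec{\omega}}
\newcommand{\Rt}{\mathbb{R}^{3}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\pv}{\noindent\textbf{Proof.}~}
\newcommand{\finpv}{\hfill$\blacksquare$\par\medskip}

\title{\bf A short proof of some Liouville theorems for the stationary
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chamorro, Jarr\'in and Lemari\'e-Rieusset proved that a weak solution of the
3D stationary Navier-Stokes equations vanishes under suitable Lebesgue, Besov
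or Morrey conditions. We derive their three theorems from one elementary
estimate for the vorticity, obtained by testing the equations with the curl of
a truncated vector potential. The proof needs no pressure estimate, singular
integral, Bogovskii operator, iteration over radii or Sobolev inequality.
\end{abstract}

\section{Introduction}

This article concerns the stationary Navier-Stokes equations on $\Rt$,
\begin{equation}\label{NS}
-\Delta\U+\dv(\U\otimes\U)+\nabla P=0,\qquad \dv\U=0 .
\end{equation}
A field $\U\in L^2_{loc}(\Rt)$ is called a \emph{weak solution} if \eqref{NS}
holds in the sense of distributions for some $P\in\mathcal D'(\Rt)$. The
gradient of any harmonic function is a solution, with $P=-\frac12|\U|^2$, so
some decay is needed to force $\U=0$. The \emph{Liouville problem} asks how
much.

Galdi \cite[Theorem X.9.5]{Galdi} showed that $\U\in L^{\frac92}(\Rt)$ is
enough, and Seregin \cite{Ser1} reached the same conclusion for
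$\U\in L^6(\Rt)\cap BMO^{-1}(\Rt)$. The following result of Chamorro, Jarr\'in
and Lemari\'e-Rieusset covers the exponents in between. Our main purpose is to
give it a simpler proof.

\begin{Theorem}[\cite{CJL}]\label{T1}
A weak solution $\U$ of \eqref{NS} vanishes in each of these cases:
\begin{enumerate}
\item[1)] $\U\in L^p(\Rt)$ for some $3\le p\le\frac92$;
\item[2)] $\U\in L^p(\Rt)\cap\dot B^{\frac3p-\frac32,\infty}_\infty(\Rt)$ for
some $\frac92<p<6$.
\end{enumerate}
\end{Theorem}
For $\beta>0$, the condition $f\in\dot B^{-\beta,\infty}_\infty(\Rt)$ means
that $\|h_t*f\|_{L^\infty}\le c\,t^{-\beta/2}$ for all $t>0$, where
$h_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$.

In \cite{CJL} the two points have different proofs. The first follows Galdi
and bounds the pressure by Calder\'on-Zygmund theory. The second follows
Seregin and has four stages. The truncated velocity $\varphi\U$ is made
divergence free with Bogovskii's operator; a vector potential of $\U$ is
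brought into the convective term by integrations by parts; an iteration over
radii gives $\U\in\dot H^1$; and a refined Sobolev inequality leads back to
point~1). Point~2) can also be deduced from the more general criteria of
Seregin \cite{Ser3}, Chae and Wolf \cite{CW}, or Bang and Yang \cite{BY}, which
restrict the growth of a potential of $\U$. Their proofs also use an iteration
over radii, together with $L^q$ estimates for the divergence equation or for
the pressure.

We truncate the potential instead of the velocity. If $\U=\curl\V$, then
\[
\curl(\varphi\V)=\varphi\U+\nabla\varphi\wedge\V
\]
is an explicit divergence-free test field, so the pressure drops out. Up to a
gradient, the convective term equals $\om\wedge\U$, where $\om=\curl\U$. This
is orthogonal to $\varphi\U$ at every point, and only the correction
$\nabla\varphi\wedge\V$ contributes. Unlike Bogovskii's correction, it has
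$\nabla\varphi$ as a pointwise factor, which lets us absorb the error terms
directly. Each point of Theorem~\ref{T1} then follows from H\"older's
inequality.

Truncating a solenoidal field through its potential is a classical device of
Hopf \cite{Hopf}. The use of potentials in the Liouville problem comes from
Seregin \cite{Ser1,Ser3}, and the H\"older potential of Lemma~\ref{Lpot} is the
one used in \cite{CJL} and \cite{Jar}. What we believe to be new is the
combination of Hopf's truncation with the rotational form of \eqref{NS} in
Proposition~\ref{Pmain}.

The same estimate yields the two other theorems of \cite{CJL}, which continue
the work of Seregin in \cite{Ser2}. For $1<p\le q<\infty$, the Morrey space
$\dot M^{p,q}(\Rt)$ is given by the norm
\[
\|f\|_{\dot M^{p,q}}=\sup_{x\in\Rt,\ r>0}r^{\frac3q-\frac3p}\|f\|_{L^p(B(x,r))},
\]
and $\overline M^{p,q}(\Rt)$ denotes the closure of $\mathcal C_0^\infty(\Rt)$
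for this norm.

\begin{Theorem}[\cite{CJL}]\label{T2}
A weak solution of \eqref{NS} that lies in
$\dot M^{2,3}(\Rt)\cap\dot M^{2,q}(\Rt)$ for some $3<q<\infty$ vanishes.
\end{Theorem}

\begin{Theorem}[\cite{CJL}]\label{T3}
A weak solution of \eqref{NS} that lies in $\overline M^{p,3}(\Rt)$ for some
$2<p\le3$ vanishes.
\end{Theorem}

All three statements concern weak solutions, so a regularity result is needed.
In \cite{CJL} it is drawn from \cite[Theorem X.1.1]{Galdi} and, for Morrey
spaces, from existence and uniqueness theorems for the evolution problem (see
also \cite[Theorem 7.1]{JV}). We include a short direct proof, so that no
result on the Navier-Stokes equations is assumed.

Section~\ref{SLeb} contains the vorticity estimate and the proof of
Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are deduced in
Section~\ref{SMor}, and the regularity lemma is proved in Section~\ref{SApp}.

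\section{The Liouville problem in Lebesgue spaces}\label{SLeb}

We write $B_R=B(0,R)$ and $A_R=B_R\setminus B_{R/2}$. The letter $c$ denotes
constants that may depend on $\U$ and on the exponents, but not on points,
times or radii. We set
\[
\|f\|_{L^s_{uloc}}=\sup_{x\in\Rt}\|f\|_{L^s(B(x,1))},\qquad
\eta(\delta)=\sup_{x\in\Rt,\ 0<r\le\delta}\ \frac1r\int_{B(x,r)}|\U|^2\,dy .
\]
The proof of the following regularity statement is in the appendix. Its
case~(b) serves only for Theorem~\ref{T2}.

\begin{Lemma}\label{Lreg}
A weak solution $\U$ of \eqref{NS} is bounded and smooth if either
\begin{enumerate}
\item[(a)] $\U\in L^s_{uloc}$ for some $s>2$, and $\eta(\delta)\to0$ as
$\delta\to0$; or
\item[(b)] $\eta(\delta)\le c\,\delta^\sigma$ for some $0<\sigma<2$ and all
$0<\delta\le1$.
\end{enumerate}
\end{Lemma}

Next we turn the Besov condition into a growth bound for a potential.

\begin{Lemma}\label{Lpot}
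Let $0<\beta<1$, and let $\U\in\dot B^{-\beta,\infty}_\infty(\Rt)$ be bounded,
smooth and divergence free. There is a smooth field $\V$ with
\[
\curl\V=\U,\qquad\dv\V=0,\qquad|\V(x)|\le c\,|x|^{1-\beta}.
\]
\end{Lemma}
\pv Put $\U_t=h_t*\U$ and $\om_t=\curl\U_t$. From $\U_t=h_{t/2}*\U_{t/2}$ we
get $|\om_t|\le c\,t^{-(1+\beta)/2}$ and $|\nabla\om_t|\le c\,t^{-1-\beta/2}$.
Hence the integral
\[
\V(x)=\int_0^\infty\big(\om_t(x)-\om_t(0)\big)\,dt
\]
converges locally uniformly, is divergence free, and satisfies
\[
|\V(x)|\le c\int_0^{|x|^2}t^{-\frac{1+\beta}2}\,dt
+c\,|x|\int_{|x|^2}^\infty t^{-1-\frac\beta2}\,dt\le c\,|x|^{1-\beta}.
\]
We have $\curl\om_t=-\Delta\U_t=-\partial_t\U_t$, and $\U_t\to0$ as
$t\to\infty$, so $\curl\V=\U$ in $\mathcal D'$. Finally, $\V$ is smooth because
$-\Delta\V=\curl\U$ is smooth. \finpv

We come to the main estimate.

\begin{Proposition}\label{Pmain}
Let $0<\beta<1$, and let $\U\in\dot B^{-\beta,\infty}_\infty(\Rt)$ be a bounded
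smooth solution of \eqref{NS}. Set $\om=\curl\U$ and
$a_R=R^{-1}\|\U\|_{L^2(B_R)}+R^{\frac12-\beta}$. Then for all $R>0$,
\begin{equation}\label{main}
\int_{B_{R/2}}|\om|^2\,dx\le c\,a_R^2
+c\min\Big\{a_R\|\U\|_{L^4(A_R)}^2,\ R^{-2\beta}\|\U\|_{L^2(A_R)}^2\Big\}.
\end{equation}
If the right-hand side tends to $0$ as $R\to\infty$, then $\U=0$.
\end{Proposition}
\pv Choose $\theta\in\mathcal C_0^\infty(B_R)$ with $0\le\theta\le1$,
$\theta=1$ on $B_{R/2}$, and $|\nabla^k\theta|\le cR^{-k}$ for $k=1,2$. With
$\V$ from Lemma~\ref{Lpot}, let
\[
\varphi=\theta^4,\qquad\W=\nabla\varphi\wedge\V .
\]
The field $\W$ vanishes outside $A_R$. Write \eqref{NS} in the form
\[
\curl\om+\om\wedge\U+\nabla\big(P+\tfrac12|\U|^2\big)=0
\]
and test it with $\curl(\varphi\V)=\varphi\U+\W$. The gradient disappears and
$(\om\wedge\U)\cdot\U=0$, so
\begin{equation}\label{identity}
\int\varphi|\om|^2\,dx=-\int\om\cdot\big(\nabla\varphi\wedge\U+\curl\W\big)\,dx-N,
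\qquad N=\int(\om\wedge\U)\cdot\W\,dx .
\end{equation}

On $B_R$ we have $|\V|\le cR^{1-\beta}$, $|\nabla\varphi|\le c\,\theta^3R^{-1}$
and $|\nabla^2\varphi|\le c\,\theta^2R^{-2}$. Therefore
\begin{equation}\label{pointwise}
|\W|\le c\,\theta^2R^{-\beta},\qquad
|\nabla\varphi\wedge\U|+|\nabla\W|\le c\,\theta^2F,
\end{equation}
where $F=R^{-1}\big(|\U|+\theta|\nabla\V|+R^{-\beta}\big)$. Smooth compactly
supported fields satisfy
$\|\nabla\vec f\|_{L^2}^2=\|\curl\vec f\|_{L^2}^2+\|\dv\vec f\|_{L^2}^2$. For
$\vec f=\theta\V$ this gives
\[
\|\theta\nabla\V\|_{L^2}\le\|\theta\U\|_{L^2}
+c\,\big\||\nabla\theta|\,|\V|\big\|_{L^2}
\le\|\U\|_{L^2(B_R)}+cR^{\frac32-\beta},
\]
and thus $\|F\|_{L^2(B_R)}\le c\,a_R$. Set $X=\|\theta^2\om\|_{L^2}$. By
\eqref{identity}, \eqref{pointwise} and the Cauchy-Schwarz inequality,
\begin{equation}\label{absorb}
X^2\le c\,a_RX+|N| .
\end{equation}

We bound $N$ in two ways. Since
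$\om\wedge\U=\dv(\U\otimes\U)-\frac12\nabla|\U|^2$, an integration by parts
gives
\[
|N|\le c\int_{A_R}|\U|^2|\nabla\W|\,dx\le c\,a_R\|\U\|_{L^4(A_R)}^2 .
\]
On the other hand, the bound for $\W$ in \eqref{pointwise} gives
\[
|N|\le cR^{-\beta}\|\U\|_{L^2(A_R)}\,X .
\]
Inserting either bound in \eqref{absorb} and absorbing $X$ by Young's
inequality, we obtain \eqref{main}.

If the right-hand side of \eqref{main} tends to $0$, then $\om=0$, and so
$\Delta\U=-\curl\om=0$. Hence $\U=h_t*\U$ for every $t>0$, and letting
$t\to\infty$ gives $\U=0$. \finpv

\noindent\textbf{Proof of Theorem~\ref{T1}.} In both cases $\U\in L^p(\Rt)$
with $p\ge3$. For $\delta\le1$, H\"older's inequality gives
$\eta(\delta)\le c\sup_x\|\U\|_{L^p(B(x,\delta))}^2$, which tends to $0$ with
$\delta$ by absolute continuity of the integral. By Lemma~\ref{Lreg}(a), $\U$
is bounded and smooth. It remains to check that the right-hand side of
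\eqref{main} tends to $0$.
\begin{enumerate}
\item[1)] Here $\U\in L^p\cap L^\infty\subset L^{9/2}$. Thus
$|h_t*\U|\le\|h_t\|_{L^{9/7}}\|\U\|_{L^{9/2}}\le c\,t^{-1/3}$, and we take
$\beta=\frac23$. By H\"older's inequality, $a_R\le cR^{-1/6}$ and
$\|\U\|_{L^4(A_R)}^2\le cR^{1/6}\|\U\|_{L^{9/2}(A_R)}^2$. Using the first term
of the minimum, we bound the right-hand side of \eqref{main} by
\[
cR^{-\frac13}+c\,\|\U\|_{L^{9/2}(A_R)}^2\longrightarrow0 .
\]
\item[2)] We take $\beta=\frac32-\frac3p\in(\frac56,1)$. H\"older's inequality
reads $\|\U\|_{L^2(E)}\le cR^\beta\|\U\|_{L^p(E)}$ for $E\subset B_R$. Using
the second term of the minimum, we bound the right-hand side of \eqref{main} by
\[
cR^{2\beta-2}+cR^{1-2\beta}+c\,\|\U\|_{L^p(A_R)}^2\longrightarrow0 .
\]
\end{enumerate}
In both cases Proposition~\ref{Pmain} gives $\U=0$. \finpv

\section{The Liouville problem in Morrey spaces}\label{SMor}

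Both theorems reduce to the following statement, which is also a special case
of the results of \cite{Ser3}.

\begin{Proposition}\label{PMor}
A bounded smooth solution $\U\in\dot M^{2,3}(\Rt)$ of \eqref{NS} vanishes.
\end{Proposition}
\pv By the Cauchy-Schwarz inequality, $\int_{B(x,r)}|\U|\,dy\le c\,r^2$. Regard
$h_t$ as a decreasing function of the radius, so that
$h_t(y)=\int_{|y|}^\infty|h_t'(r)|\,dr$. Then
\[
|h_t*\U(x)|\le\int_0^\infty|h_t'(r)|\int_{B(x,r)}|\U|\,dy\,dr\le c\,t^{-\frac12}.
\]
As $\U$ is bounded, $|h_t*\U|\le c\min\{1,t^{-1/2}\}\le c\,t^{-1/3}$, and
Proposition~\ref{Pmain} applies with $\beta=\frac23$. Since
$\|\U\|_{L^2(B_R)}^2\le cR$, both $a_R^2$ and the second term of the minimum in
\eqref{main} are at most $cR^{-1/3}$ for $R\ge1$. Hence $\U=0$. \finpv

\subsection{Proof of Theorem~\ref{T2}}

By the definition of the Morrey norm,
$\eta(\delta)\le\|\U\|_{\dot M^{2,q}}^2\,\delta^{2-\frac6q}$, and
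$0<2-\frac6q<2$. So $\U$ is bounded and smooth by Lemma~\ref{Lreg}(b), and
Proposition~\ref{PMor} applies. \finpv

\subsection{Proof of Theorem~\ref{T3}}

The space $\dot M^{p,3}$ embeds continuously in $L^p_{uloc}$ and, by H\"older's
inequality, in $\dot M^{2,3}$. For every $\vec f\in\mathcal C_0^\infty(\Rt)$ we
have
\[
\eta(\delta)^{\frac12}\le c\,\|\U-\vec f\|_{\dot M^{p,3}}
+c\,\delta\,\|\vec f\|_{L^\infty},
\]
with $c$ independent of $\vec f$. The first term can be made arbitrarily small,
so $\eta(\delta)\to0$ as $\delta\to0$. We conclude by Lemma~\ref{Lreg}(a), with
$s=p$, and Proposition~\ref{PMor}. \finpv

\section{Appendix: Proof of Lemma~\ref{Lreg}}\label{SApp}

Let $g=|\U|^2$. Under either hypothesis, $g\in L^1_{uloc}$.

\medskip
\noindent\emph{A pointwise inequality.} Taking the curl of \eqref{NS} twice
gives
\begin{equation}\label{bilap}
\Delta^2\U=-\curl\curl\dv(\U\otimes\U).
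\end{equation}
Let $E$ be the fundamental solution $-|x|/8\pi$ of $\Delta^2$, multiplied by a
function in $\mathcal C_0^\infty(B_1)$ equal to $1$ near the origin. Then
$\Delta^2E=\delta_0-\psi$ with $\psi\in\mathcal C_0^\infty(B_1)$, so
$\U=\psi*\U+E*\Delta^2\U$. The third derivatives of $E$ are integrable
functions bounded by $c|x|^{-2}$. Moving the three derivatives on the right of
\eqref{bilap} onto $E$, we get, for almost every $x$,
\begin{equation}\label{riesz}
|\U(x)|\le c+c\int_{|y|<1}\frac{g(x-y)}{|y|^2}\,dy .
\end{equation}

\noindent\emph{Boundedness in case (a).} Let $\mathcal Mg(x)$ be the supremum
of the averages of $g$ over the balls $B(x,r)$ with $r\le1$. For $\delta\le1$
we argue as Hedberg \cite{Hed} does, cutting $B_\delta$ into shells of outer
radii $r_j=2^{-j}\delta$:
\[
\int_{|y|<\delta}\frac{g(x-y)}{|y|^2}\,dy
\le c\sum_{j\ge0}\min\Big\{r_j\,\mathcal Mg(x),\ \frac{\eta(\delta)}{r_j}\Big\}
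\le c\,\big(\eta(\delta)\,\mathcal Mg(x)\big)^{\frac12}.
\]
The last step sums two geometric series, split at the radius where the two
terms of the minimum agree. The rest of the integral in \eqref{riesz} is at
most $\delta^{-2}\|g\|_{L^1_{uloc}}$. Squaring \eqref{riesz}, we find a
constant $K=K(\delta)$ such that
\[
g\le\varepsilon\,\mathcal Mg+K,\qquad\varepsilon=c\,\eta(\delta).
\]
Take $\delta$ so small that $\varepsilon\le\frac12$, and let $G=(g-2K)_+$.
Since $\mathcal Mg\le\mathcal MG+2K$, we obtain
\[
G\le\varepsilon\,\mathcal MG .
\]
By the Hardy-Littlewood theorem, $\mathcal M$ is bounded on $L^{s/2}(\Rt)$,
because $s/2>1$. It is then bounded on $L^{s/2}_{uloc}$, since the values of
$\mathcal MG$ on $B(x,1)$ depend only on those of $G$ on $B(x,2)$. Hence
\[
\|G\|_{L^{s/2}_{uloc}}\le c\,\varepsilon\,\|G\|_{L^{s/2}_{uloc}}<\infty .
\]
For $\delta$ small enough this forces $G=0$, that is, $|\U|^2\le2K$.

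\medskip
\noindent\emph{Reduction of case (b) to case (a).} We need only show that
$\U\in L^s_{uloc}$ for some $s>2$. Summing over dyadic shells gives
\[
\int_{|y|<1}\frac{g(x-y)}{|y|^{1+\sigma/2}}\,dy
\le c\sum_{j\ge0}2^{j\sigma/2}\,\eta(2^{-j})\le c .
\]
The Cauchy-Schwarz inequality in \eqref{riesz} therefore yields
$g\le c+c\,k*g$, where $k(y)=|y|^{\sigma/2-3}\,\mathbf 1_{B_1}(y)$. This kernel
lies in $L^\tau$ for some $\tau>1$, and
$\|k*g\|_{L^\tau(B(x,1))}\le\|k\|_{L^\tau}\|g\|_{L^1(B(x,2))}$. Thus
$\U\in L^{2\tau}_{uloc}$.

\medskip
\noindent\emph{Smoothness.} Suppose that $\U\in H^m_{loc}$ for an integer
$m\ge0$, as is the case for $m=0$. Since $H^m_{loc}\cap L^\infty$ is an
algebra, \eqref{bilap} gives $\Delta^2\U\in H^{m-3}_{loc}$, and interior
regularity for $\Delta^2$ gives $\U\in H^{m+1}_{loc}$. By induction, $\U$ is
smooth. \finpv

\end{document}
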